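\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newcommand{\Dr}{\mathcal{D}_{\mathrm r}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\begin{center}
{\LARGE {\bf Product and Chain Rules at Every Order\\[2mm] for the Recursive Local Fractional Derivative}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The recursive local fractional derivative is shown to be uniquely defined for arbitrary order sets, and its product rule is obtained at every order. The continuous functions which preserve recursive differentiability under composition are exactly the real analytic ones. A chain rule for two nonsmooth functions is proved with the optimal threshold for the order. Finally, for any function, noninteger orders occur at only countably many points.
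\end{abstract}

\section{Introduction}

The Riemann--Liouville derivative~\cite{SKM} depends on a lower limit and is therefore nonlocal. Kolwankar and Gangal~\cite{KG} localised it to study the scaling of a function at a point. Their local fractional derivative (LFD) detects only the leading singular term. To reach the later terms, Kolwankar~\cite{K} introduced the recursive LFD (rLFD), in which all contributions of lower order are subtracted first. He gave a Taylor formula for it and showed by an example that the two-term product rule extends somewhat beyond the critical order.

Several related results are known. The product rule for the LFD is due to Ben Adda and Cresson~\cite{AC}; see also~\cite{CS}. Carvalho-Neto and Fehlberg J\'unior~\cite{CF} proved that the existence of a continuous Riemann--Liouville derivative of a given order is inherited by products. Prodanov studied the fractional velocity, that is, the limit of $(f(x+t)-f(x))/t^q$. He obtained product rules for it~\cite{P1} and expansions in the powers $t^{\alpha+k}$, with $k$ an integer~\cite{P2}. He also showed that the set where it is nonzero is totally disconnected (see~\cite{P3}). Chen, Yan and Zhang~\cite{CYZ} proved that if the LFD of order $q<1$ of a $q$-H\"older function exists almost everywhere, then it vanishes almost everywhere.

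Here we develop the calculus of the rLFD at all orders. The set of orders may be any countable set, even one without a least element. We prove that the recursion has at most one solution, and that whenever $f$ and $g$ have rLFDs up to order $q$, so does $fg$, with
\begin{equation}\label{leibniz}
\Dr^q(fg)(x)=\sum_{0\le\alpha\le q}\frac{\Gamma(q+1)}{\Gamma(\alpha+1)\Gamma(q-\alpha+1)}\,\Dr^\alpha f(x)\,\Dr^{q-\alpha}g(x).
\end{equation}
This locates exactly where the two-term rule of~\cite{AC,K} stops being valid. We then prove chain rules and show that their hypotheses cannot be removed. Lastly, we replace the null exceptional set of~\cite{CYZ} by a countable one. This needs no regularity of the function and holds for all noninteger orders at once.

The next section collects the background. Section 3 treats the recursion and the Taylor formula, and Section 4 contains the other results.

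\section{Local fractional derivative}

All functions are real valued and all derivatives at the base point $x$ are taken from the right. We put $t=x'-x$ and work on an interval $[0,\delta)$, shrinking $\delta$ when necessary.

\begin{Def}
For $q>0$ and $n=\lceil q\rceil$, the Riemann--Liouville integral and derivative are
\[
I^qF(t)=\frac1{\Gamma(q)}\int_0^t(t-\tau)^{q-1}F(\tau)\,d\tau,\qquad D^qu=\frac{d^n}{dt^n}I^{n-q}u,
\]
where $I^0$ is the identity. For $0<q<1$ the LFD of a continuous function $f$ is $\mathcal D^qf(x)=\lim_{t\to0+}D^q\big(f(x+t)-f(x)\big)$.
\end{Def}

Taking such a limit presupposes that the derivative exists, in the ordinary sense, at every point of some interval $(0,\delta)$. The product rule of~\cite{AC} reads
\begin{equation}\label{twoterm}
\mathcal D^q(fg)=f\,\mathcal D^qg+g\,\mathcal D^qf.
\end{equation}

Throughout we write $q=N+s$, with $N\ge0$ an integer and $0<s\le1$. The space $H^q$ on a compact interval consists of the functions whose $N$th derivative is $s$-H\"older (Lipschitz if $s=1$). The remainders in our expansions will belong to the following class.

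\begin{Def}
The class $\cN_q$ consists of the functions $u=I^qF$, where $F$ is bounded, $F(t)\to0$ as $t\to0+$, and $F(t)=\frac d{dt}\int_0^tF$ at every point of some interval $(0,\delta)$.
\end{Def}

For such $u$ we have $D^qu=F$. Also $\cN_q\subset\cN_p$ for $p<q$, because $I^{q-p}F$ is continuous. A function $u$ lies in $\cN_q$ exactly when it is $C^N$, its derivatives up to order $N$ vanish at $0$, and $u^{(N)}\in\cN_s$. In that case a direct estimate of the kernel of $I^s$ gives, for $j\le N$ and $0\le\tau<t$,
\begin{equation}\label{holder}
u^{(j)}(t)=o(t^{q-j}),\qquad |u^{(N)}(t)-u^{(N)}(\tau)|\le C\,(t-\tau)^s\sup_{(0,t)}|F|.
\end{equation}
Thus $u\in\cN_q$ is much stronger than $u=o(t^q)$, as the example $t^{q+1}\sin e^{1/t}$ shows. For this reason (\ref{leibniz}) does not follow just by multiplying two asymptotic expansions: one must prove that the rLFD of the product exists.

Our criterion for this rests on Marchaud's formula. The form of its hypothesis is borrowed from Gubinelli's controlled paths~\cite{G}.

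\begin{Lem}\label{control}
Let $0<s<1$ and $\varepsilon>0$. Let $u$ be a vector function with components in $\cN_s$, let $m$ be a bounded continuous vector function on $(0,\delta)$, and let $w$ be continuous with $w(0)=0$. Suppose that, for $0\le\tau<t<\delta$,
\[
\big|w(t)-w(\tau)-m(t)\cdot(u(t)-u(\tau))\big|\le\eta(t)\,t^s(1-\tau/t)^{s+\varepsilon},
\]
where $\eta$ is bounded and $\eta(t)\to0$ as $t\to0+$. Then $w\in\cN_s$.
\end{Lem}

\begin{proof}
Write $u=I^sF$ and extend $u,w,F$ by zero to $t<0$. For $\kappa>0$ put
\[
M_\kappa w(t)=c_s\int_\kappa^\infty\frac{w(t)-w(t-h)}{h^{1+s}}\,dh,\qquad c_s=\frac s{\Gamma(1-s)}.
\]
This convolution operator commutes with $I^s$. By~\cite[\S6.1]{SKM}, for bounded $v$,
\[
M_\kappa I^sv=k_\kappa*v,\qquad k_\kappa(t)=\frac{\sin\pi s}{\pi}\,\frac{t_+^s-(t-\kappa)_+^s}{\kappa^s\,t},
\]
and $k_\kappa$ is an approximate identity as $\kappa\to0$.

Let $R(t,h)=w(t)-w(t-h)-m(t)\cdot(u(t)-u(t-h))$. By hypothesis, $|R(t,h)|\le\eta(t)t^s\min(1,h/t)^{s+\varepsilon}$. Hence
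\[
K(t)=c_s\int_0^\infty R(t,h)h^{-1-s}\,dh
\]
is continuous on $(0,\delta)$ and $|K|\le C\eta$. It follows that $M_\kappa w\to W:=m\cdot F+K$ in $L^1(0,\delta)$. Since $I^sM_\kappa w=k_\kappa*w\to w$, we get $w=I^sW$.

The function $W$ is bounded and tends to $0$ at $0$. It is everywhere the derivative of its integral, because $K$ is continuous and $\int_t^{t+h}m\cdot F=m(t)\cdot\int_t^{t+h}F+o(h)$.
\end{proof}

\begin{Lem}\label{scale}
Let $w(0)=0$ and $w_\lambda(\theta)=w(\lambda\theta)$. If $\rho>q$ and $\|w_\lambda\|_{H^\rho[1/2,1]}=o(\lambda^q)$ as $\lambda\to0$, then $w\in\cN_q$. In particular this holds if $w$ is smooth for $t>0$ and $w^{(j)}=o(t^{q-j})$ for all $j$.
\end{Lem}

\begin{proof}
We have $w^{(j)}=o(t^{q-j})$ for all integers $0\le j<\rho$, which settles the case $s=1$. If $s<1$ we may assume $\rho\le N+1$. Then
\[
|w^{(N)}(t)-w^{(N)}(\tau)|\le o(t^s)(1-\tau/t)^{\rho-N}.
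\]
For $\tau\ge t/2$ this is the hypothesis with $\lambda=t$, and for $\tau<t/2$ it follows from $w^{(N)}=o(t^s)$. Apply Lemma~\ref{control} with $m=0$.
\end{proof}

Finally, let $\cW$ be the algebra of series $S(t)=\sum_{\alpha\ge0}c_\alpha t^\alpha$ for which $\|S\|_\delta=\sum|c_\alpha|\delta^\alpha$ is finite for some $\delta>0$. These are convergent generalised power series as in~\cite{DS}, except that the exponents need not be well ordered. The norms are submultiplicative, and $\|S-c_0\|_\delta\to0$ as $\delta\to0$. Moreover,
\begin{equation}\label{tail}
\sum_{\alpha>q}c_\alpha t^\alpha=I^q\Big(\sum_{\alpha>q}\frac{\Gamma(\alpha+1)}{\Gamma(\alpha-q+1)}c_\alpha t^{\alpha-q}\Big)\in\cN_q.
\end{equation}
Indeed the ratio of Gamma functions is $O((1+\alpha)^q)$, so the inner sum is continuous and tends to $0$ by dominated convergence.

\section{Recursive Local Fractional Derivative}

We state the definition of~\cite{K} with the convergence of its sums made explicit.

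\begin{Def}\label{def}
A continuous function $f$ has rLFDs up to order $q$ at $x$, written $f\in\cR_q(x)$, if there are numbers $d_\alpha$, $0<\alpha\le q$, with $\sum|d_\alpha|<\infty$, such that for every $p\in(0,q]$
\begin{equation}\label{rec}
d_p=\lim_{t\to0+}D^p\Big(f(x+t)-f(x)-\sum_{\alpha<p}\frac{d_\alpha}{\Gamma(\alpha+1)}t^\alpha\Big).
\end{equation}
We write $\Dr^\alpha f(x)=d_\alpha$ and $\Dr^0f(x)=f(x)$. The order set is $\{\alpha\in(0,q]:d_\alpha\ne0\}$.
\end{Def}

The condition $\sum|d_\alpha|<\infty$ just says that the sums in (\ref{rec}) converge absolutely. For $f(x)=\sum2^{-n}x^{1/n}$ there is no first order from which to start the recursion, so uniqueness needs a proof. We use the following lemma, whose proof adapts Hausdorff's inversion of a moment sequence~\cite[Ch.~III]{W}. It is essential later that the hypothesis is needed only along a sequence.

\begin{Lem}\label{unique}
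Let $G(t)=\sum_{\alpha\ge0}c_\alpha t^\alpha$ with $\sum|c_\alpha|<\infty$, and let $\gamma>0$. If $\sup_{0<t\le t_n}|G(t)|=O(t_n^\gamma)$ along some sequence $t_n\to0$, then $c_\alpha=0$ for all $\alpha<\gamma$.
\end{Lem}

\begin{proof}
Suppose that $a=\inf\{\alpha:c_\alpha\ne0\}<\gamma$. Put $z_\alpha=e^{a-\alpha}$, $m_n=\lceil\log(1/t_n)\rceil$ and
\[
H(m)=e^{am}G(e^{-m})=\sum_{\alpha\ge a} c_\alpha z_\alpha^m.
\]
For $m\ge m_n$ we have $|H(m)|\le Ce^{am-\gamma m_n}$. Hence $c_a=\lim H(m_n)=0$. There are therefore $\beta>a$, arbitrarily close to $a$, with $c_\beta\ne0$.

For such a $\beta$ put $z=z_\beta$, $\kappa=(1-z)/z$ and $k_n=\lceil\kappa m_n\rceil$. Consider
\[
X_n=\frac{\sum_{j=0}^{k_n}(-1)^j\binom{k_n}jH(m_n+j)}{z^{m_n}(1-z)^{k_n}}
=\sum_{\alpha\ge a} c_\alpha\frac{z_\alpha^{m_n}(1-z_\alpha)^{k_n}}{z^{m_n}(1-z)^{k_n}}.
\]
The function $\zeta(1-\zeta)^\kappa$ attains its maximum on $[0,1]$ only at $\zeta=z$. So the fractions on the right are at most $(1-z)^{-1}$, and they tend to $0$ unless $\alpha=\beta$. Thus $X_n\to c_\beta$. On the other hand, the bound on $H$ gives
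\[
\limsup_{n\to\infty}\frac{\log|X_n|}{m_n}\le a-\gamma-\log z+\kappa\big(a+\log2-\log(1-z)\big).
\]
The right side tends to $a-\gamma<0$ as $\beta\downarrow a$. So $c_\beta=0$ for $\beta$ close to $a$, a contradiction.
\end{proof}

In particular, an expansion $\sum_{\alpha\le q}c_\alpha t^\alpha+o(t^q)$ with summable coefficients is unique. The Taylor formula of~\cite{K} now becomes a necessary and sufficient condition.

\begin{Thm}\label{taylor}
We have $f\in\cR_q(x)$ if and only if
\begin{equation}\label{exp}
f(x+t)=P(t)+u(t),\qquad P(t)=\sum_{0\le\alpha\le q}c_\alpha t^\alpha,\quad\sum|c_\alpha|<\infty,\quad u\in\cN_q.
\end{equation}
The solution of the recursion is then unique, and $\Dr^\alpha f(x)=\Gamma(\alpha+1)c_\alpha$.
\end{Thm}

\begin{proof}
Assume (\ref{exp}) and put $d_\alpha=\Gamma(\alpha+1)c_\alpha$. By (\ref{tail}), the bracket in (\ref{rec}) is $c_pt^p$ plus a member of $\cN_p$. So (\ref{rec}) holds.

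Conversely, let $(d_\alpha)$ solve the recursion. Put $c_0=f(x)$, $c_\alpha=d_\alpha/\Gamma(\alpha+1)$ and $u=f(x+\cdot)-P$. By (\ref{rec}) with $p=q$, the function $F=D^qu$ exists near $0$ and tends to $0$. It is a bounded derivative, so $I^qF\in\cN_q$. With $n=\lceil q\rceil$, the function $I^{n-q}(u-I^qF)$ is a polynomial of degree less than $n$ which vanishes at $0$. Since $I^{n-q}$ is injective,
\[
u=I^qF+\sum_{j=1}^{n-1}b_jt^{q-j}.
\]
Suppose that some $b_j\ne0$, and let $p=q-j>0$ be the least such exponent. The bracket in (\ref{rec}) is then $(c_p+b_j)t^p$ plus a member of $\cN_p$. This gives $d_p=d_p+\Gamma(p+1)b_j$, which is absurd. Hence $u\in\cN_q$. As $u=o(t^q)$, uniqueness follows from Lemma~\ref{unique}.
\end{proof}

We call $P$ the Taylor sum of $f$. By (\ref{tail}), in order to prove $f\in\cR_q(x)$ it is enough to show that $f(x+\cdot)\in\cW+\cN_q$.

\section{Properties of rLFD}

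\subsection{Product rule and smooth outer functions}

The product rule is a special case of the following theorem.

\begin{Thm}\label{smooth}
Let $f=(f_1,\dots,f_k)$ have components in $\cR_q(x)$, and let $y_0=f(x)$. Assume that either
\begin{itemize}
\item[(a)] $\Phi$ is real analytic at $y_0$, or
\item[(b)] $\Phi$ is $C^\infty$ near $y_0$ and the order sets of the $f_i$ have a lower bound $a>0$.
\end{itemize}
Then $\Phi\circ f\in\cR_q(x)$, and
\[
\frac{\Dr^q(\Phi\circ f)(x)}{\Gamma(q+1)}=\sum_{l\ge1}\sum_{i_1,\dots,i_l}\frac{\partial_{i_1}\cdots\partial_{i_l}\Phi(y_0)}{l!}
\sum_{\substack{\alpha_1+\dots+\alpha_l=q\\ \alpha_j>0}}\ \prod_{j=1}^l\frac{\Dr^{\alpha_j}f_{i_j}(x)}{\Gamma(\alpha_j+1)}.
\]
The series converges absolutely.
\end{Thm}

\begin{proof}
Write $f(x+\cdot)=P+u$ as in (\ref{exp}).

\emph{The series part.} In case (a), the Taylor series of $\Phi$ evaluated at $P$ converges absolutely in $\|\cdot\|_\delta$ for small $\delta$, since $\|P_i-P_i(0)\|_\delta\to0$. So $\Phi(P)\in\cW$.

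In case (b), choose $M$ with $a(M+1)>q$. Write $\Phi$ as its Taylor polynomial of degree $M$ plus a remainder $\Phi_M$. The polynomial contributes a member of $\cW$. All derivatives satisfy $(P-y_0)^{(j)}=O(t^{a-j})$, so the $j$th derivative of $\Phi_M(P(t))$ is $O(t^{a(M+1)-j})$. Lemma~\ref{scale} gives $\Phi_M(P)\in\cN_q$.

In both cases the coefficient of $t^q$ is the one stated. It remains to prove that $w=\Phi(P+u)-\Phi(P)$ lies in $\cN_q$.

\emph{The remainder.} Put $\Psi(t,y)=\Phi(P(t)+y)-\Phi(P(t))$. Since $P^{(j)}=O(t^{-j})$ and $\Psi(t,0)=0$, for small $t$ and $y$ we have
\begin{equation}\label{psi}
|\partial_t^j\partial_y^\nu\Psi|\le C_{j,\nu}\,t^{-j},\qquad|\partial_t^j\Psi|\le C_j\,t^{-j}|y|.
\end{equation}
Let $m(t)=\nabla_y\Psi(t,u(t))$, a bounded continuous function.

If $q=1$, then $w'=\partial_t\Psi+m\cdot u'\to0$, as required. If $q=s<1$, then (\ref{holder}) and (\ref{psi}) give
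\begin{align*}
\Psi(t,u(t))-\Psi(t,u(\tau))-m(t)\cdot(u(t)-u(\tau))&=O(|u(t)-u(\tau)|^2)\\
&=o(t^s)(1-\tau/t)^{2s},\\
\Psi(t,u(\tau))-\Psi(\tau,u(\tau))&=o(t^s)(1-\tau/t).
\end{align*}
The last estimate uses the mean value theorem for $\tau\ge t/2$, and the size of the two terms for $\tau<t/2$. Adding, we can apply Lemma~\ref{control} with $\varepsilon=\min(s,1-s)$.

Now let $N\ge1$. For $j\le N$, the derivative $w^{(j)}$ is a finite sum of terms
\[
(\partial_t^i\partial_y^\nu\Psi)(t,u)\,u_{i_1}^{(j_1)}\cdots u_{i_l}^{(j_l)},\qquad l=|\nu|,\quad j_1,\dots,j_l\ge1,\quad i+j_1+\dots+j_l=j.
\]
By (\ref{holder}) and (\ref{psi}), any term of this form with $j_1,\dots,j_l\le N$ is $o(t^{q-j})$. So $w^{(j)}$ vanishes at $0$ for $j\le N$. Moreover
\[
w^{(N)}=m\cdot u^{(N)}+L,
\]
where $L$ involves derivatives of $u$ of order at most $N-1$. Hence $L$ is $C^1$ for $t>0$, with $L=o(t^s)$ and $L'=o(t^{s-1})$. Also $m'=O(1/t)$.

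If $s=1$, these estimates give $w^{(N+1)}\to0$. If $s<1$, then
\begin{multline*}
w^{(N)}(t)-w^{(N)}(\tau)-m(t)\cdot\big(u^{(N)}(t)-u^{(N)}(\tau)\big)\\
=(m(t)-m(\tau))\cdot u^{(N)}(\tau)+L(t)-L(\tau)=o(t^s)(1-\tau/t),
\end{multline*}
by the same splitting at $\tau=t/2$, and Lemma~\ref{control} applies. In both cases $w^{(N)}\in\cN_s$, so $w\in\cN_q$.
\end{proof}

\begin{Cor}\label{product}
Let $f,g\in\cR_q(x)$. Then $fg\in\cR_q(x)$ and (\ref{leibniz}) holds. If $g(x)\ne0$, then $f/g\in\cR_q(x)$.

Suppose that the order sets of $f$ and $g$ are nonempty, with infima $a$ and $b$. Then the two-term rule (\ref{twoterm}) holds for the rLFD at every order $\gamma\le q$ with $\gamma<a+b$. If $a+b<q$, it fails at some order in $[a+b,a+b+\varepsilon)$ for every $\varepsilon>0$.
\end{Cor}

\begin{proof}
Take $\Phi=y_1y_2$ and $\Phi=y_1/y_2$ in Theorem~\ref{smooth}. Let $\mu$ and $\nu$ be the atomic measures whose masses at $\alpha>0$ are the Taylor coefficients of $f$ and $g$. By (\ref{leibniz}), the error in the two-term rule at order $\gamma$ is $\Gamma(\gamma+1)(\mu*\nu)(\{\gamma\})$. Titchmarsh's theorem~\cite[Thm.~4.3.3]{H} says that, for nonzero compactly supported measures, the least point of the support is additive under convolution. So the support of the atomic measure $\mu*\nu$ begins at $a+b$.
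\end{proof}

For the example $f=a_1+b_1x^\alpha$, $g=a_2+b_2x^\beta$ of~\cite{K}, formula (\ref{leibniz}) gives $\Dr^{\alpha+\beta}(fg)(0)=\Gamma(\alpha+\beta+1)b_1b_2$. The two-term rule would give zero.

Analyticity cannot be weakened in case (a) of Theorem~\ref{smooth}, even at the price of lowering the order. The next result is an analogue of Katznelson's theorem on absolutely convergent Fourier series~\cite{Kat}.

\begin{Thm}\label{analytic}
Let $\varphi$ be continuous near $y_0\in\mathbb R$ and not real analytic at $y_0$. Then there is a function $f$ with $f(0)=y_0$ which lies in $\cR_q(0)$ for every $q$, while $\varphi\circ f$ lies in $\cR_\gamma(0)$ for no $\gamma>0$.
\end{Thm}

\begin{proof}
Take $y_0=0$ and let $\varphi$ be continuous on $[-\varepsilon_0,\varepsilon_0]$. The function $\psi(z)=e^{-z}-2e^{-2z}$ satisfies $|\psi|\le1$ for $z\ge0$. It has a simple zero at $\log2$, an interior point of $J=[1/2,1]$. Hence $\varphi(\varepsilon\psi)$ is not analytic at $\log 2$ for any $0<\varepsilon\le\varepsilon_0$.

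Let $B_n$ be the set of restrictions to $J$ of functions holomorphic and bounded by $n$ in $\mathrm{Re}\,z>0$. By Montel's theorem $B_n$ is compact in the uniform norm. So $\varphi(\varepsilon\psi)$ is at a positive distance from it.

We choose positive numbers $\varepsilon_n,\eta_n,\alpha_n$ inductively.
\begin{itemize}
\item Take $\varepsilon_n\le2^{-n}\min(\varepsilon_0,\eta_1,\dots,\eta_{n-1})$, and put $\rho_n=\mathrm{dist}(\varphi(\varepsilon_n\psi),B_n)>0$.
\item Take $\eta_n$ so that $|\varphi(y)-\varphi(y')|\le\rho_n/3$ whenever $y,y'\in[-\varepsilon_0,\varepsilon_0]$ and $|y-y'|\le2\eta_n$.
\item Take $\alpha_n<1/n$ so small that $e^{-1/(2n\alpha_n)}\le\rho_n/3$ and $\big|\sum_{j<n}\varepsilon_j\psi(\alpha_jz/\alpha_n)\big|\le\eta_n$ on $J$.
\end{itemize}
The function $f(t)=\sum_n\varepsilon_n(t^{\alpha_n}-2t^{2\alpha_n})$ lies in $\cW$, hence in every $\cR_q(0)$. At $t=e^{-z/\alpha_n}$, $z\in J$, we have $|f(t)-\varepsilon_n\psi(z)|\le2\eta_n$.

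Suppose that $\varphi\circ f\in\cR_\gamma(0)$, with Taylor sum $P$. For large $n$ the function $z\mapsto P(e^{-z/\alpha_n})$ belongs to $B_n$, and at the same values of $t$
\[
|\varphi(f(t))-P(t)|\le t^\gamma\le e^{-1/(2n\alpha_n)}\le\rho_n/3.
\]
Therefore $\rho_n\le2\rho_n/3$, a contradiction.
\end{proof}

\subsection{Chain rule for two nonsmooth functions}

When the inner function has a leading term, the outer function may itself be singular. Since the derivatives are right sided, we take this term to be positive.

\begin{Thm}\label{chain}
Let $f\in\cR_q(x)$, and suppose that its order set has a least element $a$, with $\Dr^af(x)>0$. Let $g\in\cR_p(f(x))$ have its order set in $[b,p]$, where $0<b\le p$. Let $P$ and $Q$ be the Taylor sums of $f$ and $g$, and put
\[
\rho=\min\{p,q,pq\},\qquad\sigma=\min\{ap,\ q-a+ab\}.
\]
If $0<\gamma<\rho$ and $\gamma\le\sigma$, then $g\circ f\in\cR_\gamma(x)$. Its Taylor sum consists of the terms of exponent at most $\gamma$ in the series $Q(P-f(x))\in\cW$.

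The threshold is optimal: for any $0<a\le q$, $0<b\le p$ and $\gamma>\min(\rho,\sigma)$, there are such $f,g$ with $g\circ f\notin\cR_\gamma(x)$.
\end{Thm}

\begin{proof}
Assume $x=f(0)=g(0)=0$. Write $f=P+u$ and $g=Q+v$, with $u\in\cN_q$, $v\in\cN_p$ and $Q(y)=\sum e_\beta y^\beta$. We have $P=ct^a(1+S)$, where $c>0$ and $\|S\|_\delta\le1/2$ for small $\delta$. The binomial series gives $\|(1+S)^\beta\|_\delta\le2^\beta\le2^p$. Hence
\[
Q(P)=\sum e_\beta c^\beta t^{a\beta}(1+S)^\beta\in\cW.
\]
We must estimate
\[
w=g\circ f-Q(P)=v(f)+u\int_0^1Q'(P+\xi u)\,d\xi.
\]

We use the elementary bound $\|V\circ h\|_{H^\rho}\le C\|V\|_{H^p}$ on compact intervals, where $C$ depends on a bound for $\|h\|_{H^q}$. It is immediate if $\min(p,q)\le1$, and otherwise follows by differentiation and induction.

By (\ref{holder}), on each compact interval in $(0,\infty)$ we have
\[
\|u(\lambda\,\cdot)\|_{H^q}=o(\lambda^q),\qquad\|v(\lambda^a\,\cdot)\|_{H^p}=o(\lambda^{ap}).
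\]
On such an interval every derivative of $y\mapsto Q'(\lambda^ay)$, including the function itself, is $O(\lambda^{a(b-1)})$. The functions $h(\theta)=\lambda^{-a}(P+\xi u)(\lambda\theta)$, $0\le\xi\le1$, are bounded in $H^q[1/2,1]$. They converge uniformly to $c\theta^a$, so their values stay in a fixed compact interval in $(0,\infty)$. Consequently
\[
\|w_\lambda\|_{H^\rho[1/2,1]}=o(\lambda^{ap})+o(\lambda^{q+a(b-1)})=o(\lambda^\gamma).
\]
Lemma~\ref{scale} gives $w\in\cN_\gamma$, which proves the first part.

Since $ap\le pq$, we have $\min(\rho,\sigma)=\min\{p,q,ap,q-a+ab\}$. We give an example for each of these four numbers. Let $\chi\ge0$ be a nonzero smooth function supported in $[1/2,1]$, let $t_n=4^{-n!}$, and put
\[
U_q(t)=\sum_{n\ge1}2^{-n}(t-1/n)_+^{q+1/n},\qquad V_q(t)=\sum_{n\ge1}\frac{t_n^q}n\,\chi(t/t_n).
\]
Both lie in $\cN_q$. The first is $I^q$ of a continuous function vanishing at $0$, and Lemma~\ref{scale} applies to the second.

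If $\gamma>q$, take $f=t^a+U_q$ and $g=y^b$. If $\gamma>p$, take $f=t^a$ and $g=y^b+U_p$. For large $n$, the composite fails to be $H^\gamma$ near $t=1/n$ in the first case, and near $t=n^{-1/a}$ in the second. By (\ref{holder}) and (\ref{exp}), it is not in $\cR_\gamma(0)$.

If $\gamma>ap$, take $f=t^a$ and $g=y^b+V_p$. If $\gamma>q-a+ab$, take $f=t^a+V_q$ and $g=y^b$. The function $w=g\circ f-t^{ab}$ equals $V_p(t^a)$ in the first case and is comparable to $t^{a(b-1)}V_q(t)$ in the second. So $w$ is not $O(t^\gamma)$. However, $\sup_{t\le\tau_n}|w(t)|=O(\tau_n^\gamma)$ for $\tau_n=(t_n/2)^{1/a}$ and $\tau_n=t_n/2$ respectively. If $w$ were in $\cR_\gamma(0)$, Lemma~\ref{unique} would make its coefficients of order less than $\gamma$ vanish. That would give $w=O(t^\gamma)$, a contradiction.
\end{proof}

The theorem decides every order except the single borderline value $\gamma=\rho$ when $\rho\le\sigma$. We make no claim about that value.

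\subsection{Points with a noninteger order}

The next theorem uses only the existence of an expansion. It therefore applies to the rLFD, to the LFD and to fractional velocities alike.

\begin{Thm}\label{countable}
Let $f:\mathbb R\to\mathbb R$ be any function. Let $E$ be the set of points $x$ at which
\[
f(x+t)=\sum_{0\le\alpha\le q}c_\alpha t^\alpha+o(t^q)\quad(t\to0+),\qquad\sum|c_\alpha|<\infty,
\]
with $c_\alpha\ne0$ for some noninteger $\alpha$. Here $q$ and all the exponents and coefficients may depend on $x$. Then $E$ is countable.
\end{Thm}

\begin{proof}
By truncating the expansion, we may assume that $q=q(x)$ is not an integer and that $c(x):=c_q\ne0$. Let $E'$ be the set of $x\in E$ for which this is the only term with a noninteger exponent, and let $E''=E\setminus E'$.

\emph{The set $E'$.} Fix an integer $n\ge0$ and a compact interval $J\subset(n,n+1)$ with rational endpoints. There is $\kappa>0$ such that
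\begin{equation}\label{indep}
\max_{0\le\theta\le1}\big|\lambda(1+\theta)^q-\mu\theta^{q'}-\pi(\theta)\big|\ge\kappa(|\lambda|+|\mu|)
\end{equation}
for all $q,q'\in J$, all real $\lambda,\mu$ and all polynomials $\pi$ of degree at most $n$. Indeed, the distance of $\lambda(1+\theta)^q-\mu\theta^{q'}$ from these polynomials is continuous in the parameters. It is positive when $|\lambda|+|\mu|=1$, because $\theta^{q'}$ is not smooth at $0$ and $(1+\theta)^q$ is smooth but not a polynomial. Compactness gives (\ref{indep}).

For an integer $k\ge1$, let $E'_{J,k}$ consist of the $x\in E'$ with $q(x)\in J$ whose remainder is at most $2^{-n-2}\kappa|c(x)|t^{q(x)}$ in modulus for $0<t\le2/k$. Suppose that it contains $x$ and $y=x+h$, with $0<h\le1/k$. Compute $f(y+h\theta)$ from both expansions, and put $\lambda=c(x)h^{q(x)}$ and $\mu=c(y)h^{q(y)}$. For a suitable $\pi$, the left side of (\ref{indep}) is then at most $\frac\kappa2(|\lambda|+|\mu|)$, which is impossible. So each $E'_{J,k}$ is discrete. Countably many of these sets cover $E'$.

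\emph{The set $E''$.} For rational $\gamma>0$ and an integer $k\ge1$, let $E''_{\gamma,k}$ be the set of $x$ for which there is a series $P_x(t)=\sum_{0\le\alpha<\gamma}c_\alpha(x)t^\alpha$, containing a nonzero term of noninteger exponent, such that
\[
\sum|c_\alpha(x)|\le k,\qquad|f(x+t)-P_x(t)|\le kt^\gamma\quad(0<t\le1/k).
\]
These sets cover $E''$. If one of them is uncountable, it contains a point $y$ and points $y-h_j$ with $h_j\downarrow0$. For large $j$ and $0<t\le h_j$,
\[
|P_y(t)-P_{y-h_j}(h_j+t)|\le Ch_j^\gamma.
\]
Fix an integer $M>\gamma$. On $[h_j,2h_j]$ the $M$th derivative of $P_{y-h_j}$ is $O(h_j^{-M})$. So $P_{y-h_j}(h_j+t)$ differs from a polynomial $\pi_j(t)$ of degree less than $M$ by $O((t/h_j)^M)$. With $t_j=h_j^{1+\gamma/M}$ we obtain
\[
\sup_{0<t\le t_j}|P_y(t)-\pi_j(t)|\le Ch_j^\gamma=Ct_j^{\gamma M/(M+\gamma)},
\]
where $C$ does not depend on $j$.

Let $\Lambda v(t)=v(t/2)$ and $T=\prod_{i=0}^{M-1}(\Lambda-2^{-i})$. The operator $T$ annihilates $\pi_j$ and has norm at most $2^M$ for the supremum on $(0,t_j]$. It multiplies $t^\alpha$ by $\prod_i(2^{-\alpha}-2^{-i})$, which is nonzero for noninteger $\alpha$. Lemma~\ref{unique}, applied to $TP_y$, shows that $c_\alpha(y)=0$ for all noninteger $\alpha<\gamma M/(M+\gamma)$. Letting $M\to\infty$ contradicts $y\in E''_{\gamma,k}$.
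\end{proof}

The bound is attained even by functions having rLFDs of all orders at all points. For these we can describe the possible fractional data completely, by a construction in the spirit of Borel's theorem on Taylor series.

\begin{Thm}\label{borel}
Let numbers $c_\alpha(x)$ be given for $x\in\mathbb R$ and noninteger $\alpha>0$. Put
\[
S_n=\{x:c_\alpha(x)\ne0\text{ for some }\alpha\in(n,n+1)\}.
\]
There is a continuous $f$, lying in $\cR_q(x)$ for all $q$ and $x$, with $\Dr^\alpha f(x)=\Gamma(\alpha+1)c_\alpha(x)$ for all noninteger $\alpha$, if and only if for every integer $n\ge0$ and every $x\in\mathbb R$:
\begin{itemize}
\item[(i)] $\sum_{n<\alpha<n+1}|c_\alpha(x)|<\infty$;
\item[(ii)] $S_n\cap(x,x+\delta)$ is empty for some $\delta>0$.
\end{itemize}
\end{Thm}

\begin{proof}
Condition (i) is part of Definition~\ref{def}. If $f\in\cR_{n+2}(x)$, then $f$ is $C^{n+1}$ on some $(x,x+\delta)$ by Theorem~\ref{taylor}. Taylor's formula and Lemma~\ref{unique} then give (ii).

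Conversely, (ii) makes each $S_n$ countable. Fix a smooth $\chi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For $x\in S_n$ put
\[
\phi_{n,x}(y)=\chi\Big(\frac{y-x}{\delta_{n,x}}\Big)\sum_{n<\alpha<n+1}c_\alpha(x)(y-x)_+^\alpha.
\]
For $\delta_{n,x}\le1$ its $C^n$ norm is at most $C_n\sum|c_\alpha(x)|\delta_{n,x}^{\alpha-n}$, which tends to $0$ with $\delta_{n,x}$. We can therefore choose the widths so that, for each $n$, the intervals $[x,x+\delta_{n,x}]$ are disjoint and $\sum_x\|\phi_{n,x}\|_{C^n}\le2^{-n}$. Put $f_n=\sum_x\phi_{n,x}$ and $f=\sum_nf_n$.

Fix $y$, $q$ and an integer $M\ge q$. By (ii) and disjointness, on a short interval $[y,y+\delta)$ the function $f_n$ equals the prescribed series if $y\in S_n$, and is smooth otherwise. We use this for $n<M$. The sum $\sum_{n\ge M}f_n$ is $C^M$. Any $C^M$ function is a polynomial plus a member of $\cN_M\subset\cN_q$. Theorem~\ref{taylor} now shows that $f\in\cR_q(y)$, with the prescribed noninteger coefficients.
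\end{proof}

For distinct points $x_0,x_1,\dots$, take $c_{n+1/2}(x_n)=1$ and all other coefficients zero. This shows that every countable set, dense or not, occurs as the set $E$ of Theorem~\ref{countable}.

\section{Conclusions}

The functions having rLFDs up to a given order at a point are exactly the absolutely convergent generalised power series with a remainder in $\cN_q$. They form an algebra, in which the product rule is the binomial formula (\ref{leibniz}). The two-term rule is the part of this formula that survives below the sum of the two critical orders. The algebra is preserved by analytic outer functions and by no other continuous ones. A singular outer function can still be used when the inner function has a positive leading term, up to the threshold of Theorem~\ref{chain}. Finally, noninteger orders are confined to a countable set of points, whatever the function and however the orders vary, and every countable set is possible.

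\begin{thebibliography}{99}
\bibitem{AC} F. Ben Adda and J. Cresson, About non-differentiable functions, J. Math. Anal. Appl. 263 (2001) 721--737; corrigendum, ibid. 408 (2013) 409--413.
\bibitem{CF} P. M. Carvalho-Neto and R. Fehlberg J\'unior, On continuously differentiable vector-valued functions of non-integer order, arXiv:2503.22854.
\bibitem{CYZ} Y. Chen, Y. Yan and K. Zhang, On the local fractional derivative, J. Math. Anal. Appl. 362 (2010) 17--33.
\bibitem{CS} J. Cresson and A. Szafra\'nska, Comments on various extensions of the Riemann--Liouville fractional derivatives: about the Leibniz and chain rule properties, arXiv:1607.02571.
\bibitem{DS} L. van den Dries and P. Speissegger, The real field with convergent generalized power series, Trans. Amer. Math. Soc. 350 (1998) 4377--4421.
\bibitem{G} M. Gubinelli, Controlling rough paths, J. Funct. Anal. 216 (2004) 86--140.
\bibitem{H} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.
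\bibitem{Kat} Y. Katznelson, Sur les fonctions op\'erant sur l'alg\`ebre des s\'eries de Fourier absolument convergentes, C. R. Acad. Sci. Paris 247 (1958) 404--406.
\bibitem{K} K. M. Kolwankar, Recursive local fractional derivative, arXiv:1312.7675.
\bibitem{KG} K. M. Kolwankar and A. D. Gangal, Fractional differentiability of nowhere differentiable functions and dimensions, Chaos 6 (1996) 505--513.
\bibitem{P1} D. Prodanov, Product rules for the fractional variation and velocity of H\"olderian functions, arXiv:1503.02148.
\bibitem{P2} D. Prodanov, Regularized and fractional Taylor expansions of H\"olderian functions, arXiv:1508.06086.
\bibitem{P3} D. Prodanov, Fractional velocity as a tool for the study of non-linear problems, arXiv:1801.05274.
\bibitem{SKM} S. G. Samko, A. A. Kilbas and O. I. Marichev, Fractional Integrals and Derivatives: Theory and Applications, Gordon and Breach, 1993.
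\bibitem{W} D. V. Widder, The Laplace Transform, Princeton University Press, 1941.
\end{thebibliography}

\end{document}
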